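\documentclass[12pt,oneside]{article}

\usepackage[margin=2cm]{geometry}
\usepackage{cite}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\pop}{{\sc Partial Order Production}}
\newcommand{\ITLB}{\mathit{ITLB}}

\title{An Elementary Algorithm for Partial Order Production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In {\em partial order production}, $n$ items with an unknown linear order must be assigned, by means of comparisons, to the elements of a given poset so that all its relations hold. Cardinal, Fiorini, Joret, Jungers and Munro (SIAM J.\ Comput.\ 39, 2010) proved that a deterministic polynomial-time algorithm can do this with $\ITLB + o(\ITLB) + O(n)$ comparisons, where $\ITLB$ is the information-theoretic lower bound. Their proof relies on the entropy of perfect graphs and on a near-optimal algorithm for multiple selection.

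We give a short proof that needs neither. We label the elements of the poset by repeatedly removing a longest chain, group them into layers by one rounded longest-path computation, and run a mergesort from which each layer is withdrawn at a time set by its label. The only result we quote in the proof is that a median can be found in linear time. The algorithm makes $\ITLB + O(n \log (\ITLB/n + 2))$ comparisons in the worst case.
\end{abstract}

\section{Introduction}

This paper is about the following problem, known as \pop:\smallskip

{\it The input is a poset $P = (V,\leqslant_P)$ with $n$ elements, and a set $T$ of $n$ items carrying a linear order $\leqslant$ that can be accessed only by comparing two items. Find a bijection $\pi : V \to T$ such that $\pi(u) \leqslant \pi(v)$ whenever $u \leqslant_P v$.}\smallskip

Suitable choices of $P$ give sorting, selection and heap construction. Another special case is {\em multiple selection}. Here the target is a {\em weak order}: its ground set is partitioned into {\em layers} $A_1, \ldots, A_k$, and one element is below another exactly when its layer has a smaller index.

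As in~\cite{CFJJM10}, the poset is given by its Hasse diagram, and an algorithm has two phases. The {\em preprocessing phase} looks only at $P$. The {\em ordering phase} compares items of $T$.

\paragraph{Lower bound on the number of comparisons}
Let $e(P)$ be the number of linear extensions of $P$. All logarithms are binary. The following known bound is the benchmark for the problem.

\begin{theorem}[\cite{S76,A81,Y89}]
\label{th-lb}
The worst-case number of comparisons needed to produce $P$ is at least
$$
\ITLB = \ITLB(P) := \log \frac{n!}{e(P)}.
$$
\end{theorem}

\paragraph{Problem history and contribution}
The problem is due to Sch\"onhage~\cite{S76}. Yao~\cite{Y89} showed that $O(\ITLB + n)$ comparisons suffice, as Saks~\cite{S85} had conjectured, and asked whether they can be chosen in polynomial time. Cardinal, Fiorini, Joret, Jungers and Munro~\cite{CFJJM10} answered with an algorithm that makes $\ITLB + o(\ITLB) + O(n)$ comparisons after $O(n^3)$ preprocessing.

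Their algorithm partitions $P$ greedily into antichains by a flow computation, turns this partition into an interval order, and partitions again to obtain a weak order extending $P$. The analysis is in terms of graph entropy. It uses the perfect graph theorem~\cite{L72}, Chv\'atal's description of the stable set polytope~\cite{C75}, the entropy splitting theorem of Csisz\'ar {\it et al.}~\cite{CKLMS90}, and Kahn and Kim's estimate of $e(P)$ by entropy~\cite{KK95}. The weak order is then handed to the multiple selection algorithm of Kaligosi, Mehlhorn, Munro and Sanders~\cite{KMMS05}, which has a substantial analysis of its own. Apart from easier derivations of the Kahn--Kim estimate (see~\cite{CFJJM13}), we know of no later simplification.

We prove the same theorem without any of these tools. Our algorithm is deterministic, has the same $O(n^3)$ preprocessing bound, and makes at most
\begin{equation}
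\label{eq-main}
\ITLB + 6 n \log \left( \frac{\ITLB}{n} + 1 \right) + O(n)
\end{equation}
comparisons, which is $\ITLB + o(\ITLB) + O(n)$.\footnote{That is, at most $(1+\varepsilon)\,\ITLB + c_\varepsilon n$ for every $\varepsilon > 0$, with $c_\varepsilon$ depending only on $\varepsilon$. The notation has the same meaning in~\cite{CFJJM10}, where the error is $2n\log(\ITLB/n+1) + O(n)$ plus the lower-order term of the multiple selection algorithm.} The one result we take for granted is the linear-time median algorithm of Blum, Floyd, Pratt, Rivest and Tarjan~\cite{BFPRT73}.

\paragraph{Main ideas underlying our approach}
We remove chains from $P$ instead of antichains. Suppose that we repeatedly delete a longest chain, and that all the deleted chains happen to have the same size $c$. Counting their interleavings gives $\ITLB \geq n \log c - O(n)$. On the other hand $P$ has height $c$, so grouping its elements by height gives a weak order with $c$ layers, and this can be produced with about $n \log c$ comparisons.

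In general the chains have different sizes, and an element from a chain of size about $2^j$ has a budget of about $j$ comparisons. We compute heights as before, but round the height of such an element up to a grid with about $j^2 2^j$ points. These elements then occupy few layers. Slightly more than $j$ rounds of mergesort make it cheap to locate those layers, and their items take no part in later rounds.

\paragraph{Related problems and techniques}
The plan of passing to a weak order comes from~\cite{CFJJM10}. The argument for Lemma~\ref{lem-chains}(a) below appears there for stable sets, and our height function is a rounded version of the heaviest-chain potential used there, which goes back to Stanley~\cite{S86}. The same authors applied greedy chain decompositions to the complementary problem of sorting under partial information, with an analysis based on entropy~\cite{CFJJM13}. The counting bound behind Lemma~\ref{lem-chains}(b) is folklore; see Bochkov and Petrov~\cite{BP20} for a sharpening.

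Lemma~\ref{lem-select} is an easy, weaker form of a theorem of Frederickson and Johnson~\cite{FJ82} on selection in sorted lists (see also~\cite{KKZZ19}). Sorted runs, medians of medians and binary search are also the ingredients of~\cite{KMMS05}, where the runs are split and merged again throughout a top-down recursion. Dropping items in the course of a mergesort is familiar from the sorting of multisets~\cite{MS76}. What we add is the rounding rule, which leads directly from chains to a weak order, and the matching schedule for withdrawing layers from a bottom-up mergesort.

\paragraph{Overview}
Section~\ref{sec-layers} constructs the weak order. Section~\ref{sec-algorithm} shows how to produce it, and completes the proof. Section~\ref{sec-tight} comments on the lower-order term.

\section{From Chains to Layers}
\label{sec-layers}

A weak order on $V$ {\em extends} $P$ if $u$ lies in an earlier layer than $v$ whenever $u <_P v$. The preprocessing phase computes the extension described in the next theorem.

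\begin{theorem}
\label{th-layers}
Every poset $P$ on $n$ elements has a weak order extension $W$ and a labeling $\ell : V \to \{1,2,\ldots\}$, constant on each layer of $W$, such that
\begin{enumerate}
\item[\rm (i)] for every $j \geq 1$, at most $2 j^2 2^j$ layers have label $j$;
\item[\rm (ii)] $\sum_{v \in V} \ell(v) \leq \ITLB + 3n$.
\end{enumerate}
\end{theorem}

The labels come from a {\em greedy chain decomposition}: a partition of $V$ into chains $C_1, C_2, \ldots$ in which $C_i$ is a longest chain of $P - (C_1 \cup \cdots \cup C_{i-1})$. For $v \in C_i$, let $\ell(v)$ be the integer $j$ with
$$
2^{j-1} \leq |C_i| < 2^j.
$$

\begin{lemma}
\label{lem-chains}
{\rm (a)} Every chain of $P$ has fewer than $2^j$ elements with label $j$. {\rm (b)} The labels sum to at most $\ITLB + 3n$.
\end{lemma}
\begin{proof}
(a) Let $C$ be a nonempty chain all of whose elements have label $j$, and let $C_i$ be the first chain of the decomposition that meets $C$. All of $C$ was still available when $C_i$ was chosen, so $|C| \leq |C_i| < 2^j$.

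(b) A linear extension of $P$ is an interleaving of the chains $C_i$, so $e(P) \leq n! / \prod_i |C_i|!$. Since $c! \geq (c/e)^c \geq (c/4)^c$, we get
\[
\ITLB \geq \sum_i \log \big(|C_i|!\big) \geq \sum_i |C_i| \, (\log |C_i| - 2) \geq \sum_{v \in V} (\ell(v) - 3). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-layers}]
Put $d_j := 1/(j^2 2^j)$. Going through $V$ in a topological order, define
\begin{equation}
\label{eq-f}
f(v) := \text{the least positive multiple of $d_{\ell(v)}$ that exceeds $f(u)$ for all $u <_P v$}.
\end{equation}
The layers of $W$ are the classes of elements having the same pair $(f(v),\ell(v))$, in lexicographic order of these pairs. As $u <_P v$ implies $f(u) < f(v)$, the weak order $W$ extends $P$.

If $v$ is minimal then $f(v) = d_{\ell(v)}$. Otherwise $f(v) \leq f(u) + d_{\ell(v)}$, where $u$ maximizes $f$ among the elements below $v$. Descending in this way from $v$ to a minimal element gives a chain $C$, and by Lemma~\ref{lem-chains}(a),
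$$
f(v) \leq \sum_{u \in C} d_{\ell(u)} \leq \sum_{j \geq 1} 2^j d_j = \sum_{j \geq 1} \frac{1}{j^2} < 2.
$$
On the elements with label $j$, the values of $f$ are therefore multiples of $d_j$ in the interval $(0,2)$. There are at most $2/d_j = 2j^2 2^j$ of these, which proves (i). Part (ii) is Lemma~\ref{lem-chains}(b).
\end{proof}

\section{An Algorithm for Partial Order Production}
\label{sec-algorithm}

Let $A_1, \ldots, A_k$ be the layers of $W$, in order. There is a unique partition of $T$ into {\em blocks} $T_1, \ldots, T_k$ such that $|T_i| = |A_i|$ and all items of $T_i$ are smaller than all items of $T_{i+1}$. Since $W$ extends $P$, any bijection that maps each $A_i$ onto $T_i$ solves the problem. It remains to find the blocks. We give $T_i$ and its items the label of $A_i$.

\paragraph{Selection in sorted runs}
A {\em run} is a sorted array of items, possibly empty. A {\em median} of a nonempty set is a member $x$ such that at least half of the set is $\leqslant x$ and at least half is $\geqslant x$. A median of $q$ items can be found deterministically in $O(q)$ time and comparisons~\cite{BFPRT73}.

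\begin{lemma}
\label{lem-select}
Consider $q$ disjoint runs of length at most $2^r$, where $r \geq 1$, and an integer $a$ between $0$ and their total length. The $a$ smallest items of their union can be identified, as a prefix of each run, in $O(q r^2)$ time and comparisons.
\end{lemma}
\begin{proof}
In each run we keep a segment of undecided items, initially the whole run. The items still to be accepted will always be the $a$ smallest undecided ones.

While the number $q'$ of nonempty segments is positive, do the following. Read off a median of each of them, and compute a median $x$ of these $q'$ items. By binary search in each segment, find the number $b$ of undecided items $\leqslant x$. If $b \leq a$, accept these items and decrease $a$ by $b$. Otherwise, reject all undecided items $\geqslant x$.

This step costs $O(q' r)$. At least $q'/2$ segments lose half or more of their items: those with median $\leqslant x$ in the first case, and those with median $\geqslant x$ in the second. Charge $O(r)$ to each of them. A segment is empty once it has been charged $r+1$ times, so the total cost is $O(q r^2)$.
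\end{proof}

\paragraph{Mergesort with withdrawals}
For $j \geq 1$, let
$$
r_j := j + \lceil 6 \log j \rceil .
$$
The ordering phase starts with $n$ runs of one item each. Until no item remains, it performs rounds $r = 1, 2, \ldots$ consisting of two steps.
\begin{enumerate}
\item Merge the runs in pairs, leaving one run alone if their number is odd.
\item If $r = r_j$ for some $j$, find all blocks with label $j$, and then delete their items from the runs.
\end{enumerate}
Empty runs are kept, so step~2 of round $r$ works on $\lceil n/2^r \rceil$ runs of length at most $2^r$.

A block $T_i$ is found as follows. The remaining items always form a union of blocks. Let $a$ be the total size of the remaining blocks $T_h$ with $h < i$; this number is known from the layer sizes and labels. Then $T_i$ consists of the $a + |A_i|$ smallest remaining items, minus the $a$ smallest. Two applications of Lemma~\ref{lem-select} identify it. If there is only one run, we read $T_i$ off without any comparison.

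\paragraph{Comparisons and complexity}
We can now prove the theorem of Cardinal {\it et al.}~\cite{CFJJM10}.

\begin{theorem}
\label{th-main}
A deterministic polynomial-time algorithm solves \pop\ with at most
$$
\ITLB + 6 n \log \left( \frac{\ITLB}{n} + 1 \right) + O(n) \;=\; \ITLB + o(\ITLB) + O(n)
$$
comparisons on every input. Its preprocessing phase takes $O(n^3)$ time, and its ordering phase takes $O(\ITLB + n)$ time.
\end{theorem}
\begin{proof}
Let $L := \frac1n \sum_{v} \ell(v)$ be the average label. By Theorem~\ref{th-layers}(ii), $L \leq \ITLB/n + 3$. A merge uses at most one comparison per item involved, and an item with label $j$ is present in $r_j$ rounds. By concavity of the logarithm, the number of comparisons made in step~1, over all rounds, is at most
$$
\sum_{v \in V} \big( \ell(v) + 6 \log \ell(v) + 1 \big) \leq n (L + 6 \log L + 1) \leq \ITLB + 6 n \log \left( \frac{\ITLB}{n} + 1 \right) + O(n).
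$$

Now consider step~2 of round $r_j$. If $2^{r_j} \geq n$, there is a single run and no comparison is made. Otherwise there are at most $2n/2^{r_j} \leq 2n/(j^6 2^j)$ runs. By Theorem~\ref{th-layers}(i), we apply Lemma~\ref{lem-select} at most $4 j^2 2^j$ times. As $r_j = O(j)$, this costs
$$
O\left( j^2 2^j \cdot \frac{n}{j^6 2^j} \cdot j^2 \right) = O\left( \frac{n}{j^2} \right).
$$
The sum over all $j$ is $O(n)$, which proves the bound on comparisons.

The same estimates bound the time of the ordering phase. Indeed, the deletions of a round take one pass through the runs, and the numbers of runs in all rounds add up to $O(n)$.

For the preprocessing, let $m = O(n^2)$ be the number of nodes and arcs of the Hasse diagram. Give weight $0$ to the elements already placed in a chain, and weight $1$ to the others. Every chain lies on a directed path, so the elements of weight $1$ on a heaviest directed path form a longest remaining chain. Each $C_i$ is thus found in $O(m)$ time. In~\eqref{eq-f} it suffices to look at the elements $u$ covered by $v$, so $f$ is computed with $O(m)$ operations on fractions of $O(\log n)$ bits. Sorting the pairs $(f(v),\ell(v))$ takes $O(n \log n)$ time, and so does computing the numbers $a$, by one pass through the layers for each label. The total is $O(nm) = O(n^3)$.
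\end{proof}

Everything in the preprocessing except the chain decomposition takes $O(m + n \log n)$ time. A greedy chain decomposition of any $n$-element poset can be computed in $O(n^{2.5})$ time, using fast matrix multiplication for the transitive closure~\cite[Appendix~A]{CFJJM13}. With that routine, the preprocessing time drops to $O(n^{2.5})$.

\section{Tightness}
\label{sec-tight}

Since $\ITLB \leq n \log n$, the bound~\eqref{eq-main} is at most $\ITLB + O(n \log\log n)$. Cardinal {\it et al.}~\cite[Section~4]{CFJJM10} construct, for infinitely many $n$, a poset $P$ on $n$ elements all of whose weak order extensions $W$ satisfy
$$
\ITLB(W) \geq \ITLB(P) + \Omega(n \log\log n).
$$
By Theorem~\ref{th-lb}, every algorithm that chooses a weak order extension in advance and then produces it must therefore exceed $\ITLB(P)$ by $\Omega(n \log\log n)$ on these posets. Within this class of algorithms, the worst-case excess of ours is optimal up to a constant factor, as a function of $n$.

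We chose the constant $6$ to keep the proof short. The question raised in~\cite{CFJJM10}, whether some other kind of algorithm achieves $\ITLB + O(n)$ comparisons, is not addressed here.

\end{document}
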